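# Potential-independent bounds on the radiative decay widths of $S$- and $P$-wave heavy baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the electromagnetic couplings of singly-, doubly- and triply-heavy baryons which hold for every local three-quark potential, for arbitrary quark masses and to all orders in the photon momentum $k$. The main result is a nonlinear Thomas–Reiche–Kuhn inequality that includes retardation. For neutral baryons it shows that, at fixed excitation energy, no potential exceeds the orbit-flip strength of the best harmonic oscillator by more than a relative $O(k^4)$. The margin is below 3% for $\Xi_c(2790)^0$, $\Xi_c(2815)^0$, $\Lambda_b(5912)$ and $\Lambda_b(5920)$. With standard constituent masses, their radiative widths to the ground state cannot exceed 390, 401, 72 and 73 keV. We also obtain two-sided bounds on $S$-wave widths, and lower bounds on the $P$-wave dipole strength in terms of energy levels.

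## I. Introduction

Radiative decays probe the wave functions of heavy baryons more directly than masses do. The Belle Collaboration has observed the decays of $\Xi_c(2790)^0$ and $\Xi_c(2815)^0$ to $\Xi_c^0\gamma$, and estimated their widths as $800\pm320$ keV and $320\pm45^{+45}_{-80}$ keV [1].

Ortiz-Pacheco and Bijker [2] calculated the masses and electromagnetic couplings of $S$- and $P$-wave heavy baryons in a harmonic oscillator quark model. Other approaches include the chiral quark model ($\chi$QM) [3], a relativistic three-quark model [4], meson-baryon molecules [5] and QCD sum rules [6]. More recent work has used numerical three-body wave functions [7,8], or has evaluated the convection current exactly for oscillator wave functions [9,10]. The nonrelativistic results for $\Xi_c(2790)^0$ in Refs. [2,3,7,9] range from 200 to 335 keV. Each refers to one choice of wave functions, so none of them tells us whether another potential could reach the Belle central value.

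The aim of this article is to replace the oscillator radial integrals by bounds valid for all potentials. Our main result, Eq. (14), limits the current and charge form factors of any $P$-wave level in terms of its excitation energy and the quark masses. For neutral baryons the resulting limit on the orbit-flip strength is optimal through order $k^2$.

The closest earlier work is that of Jackson [11], who bounded charmonium E1 widths with the Thomas–Reiche–Kuhn (TRK) and Wigner–Kirkwood sum rules [12]. That analysis concerns two bodies in the dipole limit. Bounds on sizes in terms of level spacings go back to Bertlmann and Martin [13]. Our treatment of the charge form factor uses the odd-parity part of Bethe's sum rule [14], and a parity sum rule was applied to Isgur–Wise functions in Ref. [15]. A bound on the transverse current without the retardation term follows from the diamagnetic inequality [16]. To our knowledge, the retarded bound on the transverse current and the three-body bound of Eq. (8) are new.

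Section II defines the class of wave functions, and Section III relates the dipole strength to the mass spectrum. The bounds on the electromagnetic couplings are derived in Section IV and applied to decay widths in Section V. Section VI contains the conclusions.

## II. Heavy baryon wave functions

We consider the orbital Hamiltonian

$$H=\sum_{j=1}^3\Big(m_j+\frac{p_j^2}{2m_j}\Big)+V(\vec r_1,\vec r_2,\vec r_3)\tag{1}$$

at zero total momentum. The potential is real, local, and invariant under translations, rotations and parity. We assume the usual regularity, so that the ground state $\psi_0$ is positive and the bound states decay exponentially. This covers the oscillator, Coulomb-plus-linear forces and the Y-shaped string, with any three masses.

As in Ref. [2], spin-flavor terms shift the baryon masses without changing the orbital wave functions. For transitions among $\Lambda_Q$ or $\Xi_Q$ states whose light pair has spin zero, the spin-spin force within that pair may be included in $V$.

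Positions are measured from the center of mass. We write

$$M=\sum_jm_j,\qquad \beta_j=\frac1{m_j}-\frac1M,\qquad \langle F\rangle=\int\psi_0^2\,F .$$

Integration by parts gives, for real functions $F$ and $G$ of the internal coordinates,

$$\langle F\psi_0|H-E_0|G\psi_0\rangle=\sum_j\frac{1}{2m_j}\langle\nabla_jF\cdot\nabla_jG\rangle .\tag{2}$$

A $P$-wave level is any $L^P=1^-$ triplet of normalized eigenstates $\psi_a=\varphi_a\psi_0$, $a=x,y,z$, with energy $E_0+\omega$. The functions $\varphi_a$ are real and form a polar vector $\vec\varphi$. For each quark we introduce a $3\times3$ tensor and a weight,

$$W_j^{ba}=\frac{1}{m_j\sqrt{2\omega}}\,\frac{\partial\varphi_a}{\partial r_{jb}},\qquad w_j=\frac{m_j}{3}\sum_{ab}\big\langle (W_j^{ba})^2\big\rangle .\tag{3}$$

They satisfy

$$\sum_jm_jW_j=0,\qquad \sum_jw_j=1,\qquad w_j\le m_j\beta_j .\tag{4}$$

The first relation is translation invariance, and the second is Eq. (2) with $F=G=\varphi_a$. For the third, the Schwarz inequality applied to $m_jW_j=-\sum_{i\ne j}m_iW_i$ gives $m_jw_j\le(M-m_j)(1-w_j)$.

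Taking $G=\varphi_z$ and $F=F(z_j)$ in Eq. (2), and using the first relation in Eq. (4), we find

$$\langle\varphi_zF(z_j)\rangle=\frac{1}{\sqrt{2\omega}}\langle W_j^{zz}F'(z_j)\rangle .\tag{5}$$

In particular, the dipole amplitudes and the oscillator strength of the level are

$$v_j=\sqrt{2\omega}\,\langle\psi_0|z_j|\psi_z\rangle=\langle W_j^{zz}\rangle,\qquad f=\sum_jm_jv_j^2\le1 .\tag{6}$$

For a harmonic oscillator the tensors $W_j$ are constant and $f=1$.

## III. Mass spectra and dipole strengths

In this section we give two lower bounds on $f$. They are not needed for the upper bounds of Section IV.

### A. Bound from the scalar levels

Let $\vec x_1,\vec x_2$ be Jacobi vectors scaled to unit mass, and let $\chi_\sigma=\vec x_\sigma\cdot\vec\psi$. These two states have $L^P=0^+$ and obey

$$\sum_{\sigma=1}^2\langle\chi_\sigma|H-E_0-\omega|\chi_\sigma\rangle=0 .\tag{7}$$

To see this, note that $(H-E_0-\omega)\chi_\sigma=-\nabla_\sigma\cdot\vec\psi$. Each term in Eq. (7) therefore equals $-I_\sigma$, where $I_\sigma=\int x_{\sigma b}\psi_b\,\partial_{\sigma a}\psi_a$, summed over $a$ and $b$. Integrating by parts and adding the two expressions for $I_\sigma$ gives

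$$2I_\sigma=-\|\vec\psi\|^2+\int\psi_b\,(x_{\sigma b}\partial_{\sigma a}-x_{\sigma a}\partial_{\sigma b})\psi_a .$$

Summed over $\sigma$, the bracket is the generator of rotations, and it maps $\psi_a$ to $2\psi_b$ after summation over $a$. Hence $I_1+I_2=0$.

Let $\omega_S$ be the lowest $0^+$ excitation energy of $H$, of any permutation symmetry, and suppose $\omega_S>\omega$. Put $N=\sum_\sigma\|\chi_\sigma\|^2$. The ground state contributes $D=9f/2\omega$ to $N$, so Eq. (7) implies

$$\omega D\ge(\omega_S-\omega)(N-D).$$

It remains to bound $N$ from below. By reflection symmetry, $\vec\varphi$ lies in the plane of the quarks, so $\vec\varphi=b_1\vec x_1+b_2\vec x_2$ with scalar functions $b_\sigma$. A displacement of $\vec x_\sigma$ normal to this plane is an infinitesimal rotation about the other Jacobi vector. It changes $\vec\varphi$ by $b_\sigma\,\delta\vec x_\sigma$.

Keeping only these two derivatives in Eq. (2) gives $\langle b_1^2+b_2^2\rangle\le6\omega$. Since $3=\langle\vec\varphi^{\,2}\rangle=\sum_\sigma\langle b_\sigma\,\vec x_\sigma\cdot\vec\varphi\rangle$, the Schwarz inequality yields $N\ge3/2\omega$. Therefore

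$$f\ge\frac13\Big(1-\frac{\omega}{\omega_S}\Big).\tag{8}$$

Thus a $P$-wave level below the first scalar excitation always carries dipole strength. If $\Lambda_b(6070)$ is that excitation, Eq. (8) gives $f\ge0.11$ for the $\Lambda_b(5912)$, $\Lambda_b(5920)$ doublet.

### B. Bound from the kinetic energy

A stronger bound is available when the dependence of the ground-state energy on $m_3$ is known. The sums over all $P$-wave levels $n$ are

$$\sum_nv_{3,n}^2=\beta_3,\qquad \sum_n\omega_nv_{3,n}^2=\frac{2\langle p_3^2\rangle}{3m_3^2}\equiv\beta_3\bar\omega .$$

By the Feynman–Hellmann theorem, $\langle p_3^2\rangle=2\,\partial(E_0-M)/\partial(1/m_3)$ at fixed $V$.

Let $\omega<\omega_2$ be the two lowest levels that contribute to these sums. The argument used for the third relation in Eq. (4) shows that $f\ge v_3^2/\beta_3$. Eckart's argument [17] then gives, for the lower level,

$$f\ge\frac{\omega_2-\bar\omega}{\omega_2-\omega}.\tag{9}$$

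## IV. Electromagnetic couplings

We use the photon-emission operator of Ref. [2],

$$\mathcal H_{\rm em}=2\sqrt{\frac{\pi}{k}}\sum_j\mu_j\,(k\,s_{j,-}-p_{j,-})\,e^{-ikz_j}.\tag{10}$$

Here $\mu_j=\sqrt\alpha\,e_j/2m_j$, and $e_j$ is the quark charge in units of $e$.

### A. Radial integrals

All transitions to the ground state depend on three kinds of integrals:

$$U_{0,j}=\langle\cos kz_j\rangle,\qquad U_j=\langle\psi_0|e^{-ikz_j}|\psi_z\rangle,\qquad T_j=\langle\psi_0|p_{j,-}e^{-ikz_j}|\psi_{+1}\rangle ,$$

with $\psi_{+1}=-(\psi_x+i\psi_y)/\sqrt2$. We define $\kappa=k^2/2\omega$ and the longitudinal and transverse form factors

$$\tau_j^L=\langle W_j^{zz}\cos kz_j\rangle,\qquad \tau_j^T=\langle W_j^{xx}\cos kz_j\rangle .\tag{11}$$

In terms of these,

$$U_j=-i\sqrt\kappa\,\tau_j^L,\qquad T_j=im_j\sqrt\omega\,\tau_j^T .\tag{12}$$

The first relation is Eq. (5) with $F=\sin kz_j$. The second follows from an integration by parts, which gives

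$$\langle\psi_0|p_{jx}e^{-ikz_j}|\psi_x\rangle=-\tfrac i2\langle\cos kz_j\,\partial_{jx}\varphi_x\rangle .$$

Both form factors reduce to $v_j$ at $k=0$.

As an example, take $V=\frac12\omega^2\vec q^{\,2}+\frac12\omega'^2\vec q^{\,\prime2}$, where $\vec q$ and $\vec q^{\,\prime}$ are normal coordinates of unit mass and $\vec r_j=v_j\vec q+v_j'\vec q^{\,\prime}$. For the $q$-mode,

$$\tau_j^L=\tau_j^T=v_j\,U_{0,j},\qquad U_{0,j}=\exp\Big[-\frac{k^2}{4}\Big(\frac{v_j^2}{\omega}+\frac{v_j'^2}{\omega'}\Big)\Big].\tag{13}$$

These are the radial integrals of Ref. [2], except that $T_j$ there contains an extra factor $k/\omega$ from an approximation to the convection current, discussed in Ref. [9].

### B. Upper bounds for $P$-wave baryons

Our main result is the following. *For every potential, every $P$-wave level and every $k>0$,*

$$\boxed{\;\sum_jm_j(1+y_j)^2\,\tau_j^2\;\le\;1+\frac1\kappa\sum_jm_jy_j^2\;}\tag{14}$$

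*For $\tau=\tau^L$ the $y_j$ are arbitrary nonnegative numbers. For $\tau=\tau^T$ they are arbitrary numbers with $0\le y_j\le y_*$, where $y_*=(\sqrt{10}-1)/3\simeq0.72$.*

The choice $y_j=0$ gives the TRK bound. Positive $y_j$ express the fact that a strong transition requires an extended ground state, which in turn forces retardation.

To prove Eq. (14), we first consider one quark and drop its label. If $w=0$, both form factors vanish, so we assume $w>0$.

By rotational invariance, $\tau^L$ may be averaged over the direction of $\vec k$. The required average is

$$\overline{\hat k_a\hat k_b\cos(\vec k\cdot\vec r)}=\tfrac13\big[j_0(kr)\,\delta_{ab}-j_2(kr)\,\Theta_{ab}\big],\qquad \Theta_{ab}=3\hat r_a\hat r_b-\delta_{ab},$$

where the $j_l$ are spherical Bessel functions. We also have $\tau^L+2\tau^T=\langle\mathrm{tr}\,W\cos kz\rangle$. It follows that

$$\tau^L=A-B,\qquad \tau^T=A+\tfrac12B,\tag{15}$$

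with

$$A=\tfrac13\langle j_0\,\mathrm{tr}\,W\rangle,\qquad B=\tfrac13\langle j_2\,\mathrm{tr}(\Theta W)\rangle .$$

The tensors $\delta$ and $\Theta$ are orthogonal, with squared norms 3 and 6. The quantities $a=\langle(\mathrm{tr}\,W)^2\rangle/9$ and $b=\langle(\mathrm{tr}\,\Theta W)^2\rangle/18$ therefore satisfy $a+b\le w/m$. The Schwarz inequality gives $A^2\le\langle j_0^2\rangle a$ and $B^2\le2\langle j_2^2\rangle b$. Applying it once more to $C=|A|+\sqrt{5/2}\,|B|$, we obtain

$$C^2\le\frac wm\,\langle j_0^2+5j_2^2\rangle\le\frac wm\,\langle\cos^2kz\rangle .\tag{16}$$

The last step uses the fact that the angular average of $\cos^2(\vec k\cdot\vec r)$ is $\sum_{l\ \rm even}(2l+1)j_l^2$.

The odd part of the plane wave is constrained by the same level. Since $\langle\varphi_z^2\rangle=1$, Eq. (5) gives

$$\kappa\,(\tau^L)^2=\langle\varphi_z\sin kz\rangle^2\le\langle\sin^2kz\rangle .\tag{17}$$

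Combining Eqs. (16) and (17) eliminates the unknown ground state:

$$\frac mw\,C^2+\kappa\,(\tau^L)^2\le1 .\tag{18}$$

Now put $p=1/(1+y)$. We claim that

$$|\tau|\le pC+(1-p)|\tau^L| .\tag{19}$$

For $\tau=\tau^L$ this follows from $|\tau^L|\le C$. For $\tau=\tau^T$, Eq. (15) gives

$$\tau^T-(1-p)\tau^L=pA+\big(\tfrac32-p\big)B .$$

The modulus of this expression is at most $pC$ when $\frac32-p\le\sqrt{5/2}\,p$, which is the condition $y\le y_*$.

Equations (18) and (19) and the Schwarz inequality imply $\tau^2\le p^2w/m+(1-p)^2/\kappa$. Restoring the quark label, this reads

$$m_j(1+y_j)^2\tau_j^2\le w_j+m_jy_j^2/\kappa .\tag{20}$$

Summing over $j$ with $\sum_jw_j=1$ proves Eq. (14). The argument applies unchanged to any number of constituents.

The best choice in Eq. (20) is $y_j=\kappa w_j/m_j$. It gives

$$\tau_j^2\le\frac{w_j}{m_j+\kappa w_j},\qquad \sum_j\frac{m_j\tau_j^2}{1-\kappa\tau_j^2}\le1 .\tag{21}$$

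These forms always hold for $\tau^L$. They hold for $\tau^T$ whenever all $\kappa\beta_j\le y_*$.

### C. Orbit-flip amplitudes

The orbit-flip amplitude is proportional to $t=\sum_je_j\tau_j^T$. Define

$$\mathcal S=\sum_j\frac{e_j^2}{m_j},\qquad u_j=\frac{e_j^2}{m_j\mathcal S},\qquad y_j=\frac{\kappa u_j}{m_j}.$$

If all $y_j\le y_*$, Eq. (14) and the Schwarz inequality give

$$t^2\le t_{\max}^2=\mathcal S\,\Big(1+\sum_ju_jy_j\Big)\sum_j\frac{u_j}{(1+y_j)^2}.\tag{22}$$

For a neutral baryon, the vector $v_j=e_j/(m_j\sqrt{\mathcal S})$ satisfies $\sum_jm_jv_j=0$ and $\sum_jm_jv_j^2=1$. It is therefore an admissible normal mode. In the limit $\omega'\to\infty$, Eq. (13) gives

$$t_{\rm ho}^2=\mathcal S\Big(\sum_ju_je^{-y_j/2}\Big)^2 .\tag{23}$$

Consequently, at fixed masses, $\omega$ and $k$,

$$t_{\rm ho}^2\le\sup_V\,t^2\le t_{\max}^2 .\tag{24}$$

Both sides equal $\mathcal S\,[1-\sum_ju_jy_j+O(k^4)]$. For neutral baryons, Eq. (22) is thus optimal through the first retardation correction.

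### D. Two-sided bounds

Let $\omega_1$ be the lowest excitation energy of $H$ of any symmetry, and put $\xi_j=\beta_jk^2/2\omega_1$. Equation (2) and the variational principle imply

$$\mathrm{Var}\,F(z_j)\le\frac{\beta_j}{2\omega_1}\langle F'(z_j)^2\rangle .\tag{25}$$

The choice $F=\sin(kz_j/2)$ gives $1-U_{0,j}\le\frac14\xi_j(1+U_{0,j})$, so that

$$\frac{4-\xi_j}{4+\xi_j}\le U_{0,j}\le1 .\tag{26}$$

An oscillator with $\omega=\omega'=\omega_1$ has $U_{0,j}=e^{-\xi_j/2}$. This exceeds the lower limit by only $\xi_j^3/96$ at leading order.

Next, $F=\sin kz_j$ in Eq. (25) gives $\langle\sin^2kz_j\rangle\le\xi_j/(1+\xi_j)$. The choice $F=\cos kz_j$ then gives

$$\mathrm{Var}(\cos kz_j)\le\delta_j^2\equiv\frac{\xi_j^2}{1+\xi_j}.$$

The difference $\tau_j^T-v_jU_{0,j}$ is the covariance of $W_j^{xx}$ and $\cos kz_j$, and $\sum_jm_j\mathrm{Var}\,W_j^{xx}\le1-f$. The same holds for $\tau_j^L$ with $W_j^{zz}$. For either form factor,

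$$\sum_j\frac{m_j}{\delta_j^2}\,(\tau_j-v_jU_{0,j})^2\le1-f .\tag{27}$$

This bounds the error in the oscillator relation $\tau_j=v_jU_{0,j}$ for any potential. In particular,

$$\Big|t-\sum_je_jv_jU_{0,j}\Big|\le\sqrt{(1-f)R},\qquad R=\sum_j\frac{e_j^2\delta_j^2}{m_j}.\tag{28}$$

Maximizing over the $v_j$, subject to $\sum_jm_jv_j=0$ and Eq. (6), and then over $f$, we find

$$t^2\le\sum_j\frac{e_j^2U_{0,j}^2}{m_j}-\frac1M\Big(\sum_je_jU_{0,j}\Big)^2+R .\tag{29}$$

The right-hand side is to be maximized over the intervals of Eq. (26). This bound retains the center-of-mass cancellation, which matters for charged baryons.

## V. Radiative decay widths

With the normalization of Ref. [2], the width of a baryon of mass $M_B$ and spin $J$ is

$$\Gamma=\frac{k^2}{\pi}\,\eta\,\frac{2}{2J+1}\sum_\nu|\mathcal A_\nu|^2,\qquad k=\frac{M_B^2-M_{B'}^2}{2M_B},\qquad \eta=1-\frac{k}{M_B}.\tag{30}$$

The sum runs over all initial helicities. For a final spin $3/2$ it includes $\nu=-1/2$, which is absent from the sum in Ref. [2]. Every helicity amplitude is linear in the integrals of Section IV A, so the bounds of Section IV apply to all channels.

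The numbers below are direct evaluations of the closed formulas. We use the measured baryon masses listed in Ref. [2] and the quark masses fitted there: $m_{u,d}=291.53$, $m_s=461.24$, $m_c=1606.80$ and $m_b=4944.34$ MeV.

### A. Singly-heavy baryons

We begin with $P$-wave states of the flavor anti-triplet whose light pair has spin zero. In their decay to the anti-triplet ground state, only the heavy quark can flip its spin. Inserting Eq. (12) into the helicity amplitudes of Ref. [2] gives

$$\Gamma_{1/2}=\Gamma_0\,(t-s)^2,\qquad \Gamma_{3/2}=\Gamma_0\,(t^2+ts+s^2),\tag{31}$$

where

$$\Gamma_0=\tfrac23\alpha k\omega\eta,\qquad s=\frac{\kappa e_3\tau_3^L}{m_3},\qquad |s|\le\frac{\kappa|e_3|\sqrt{\beta_3}}{m_3}.$$

We take the least favorable sign of $s$, so the bounds do not depend on the relative sign of the two terms in Eq. (10). For $\omega$ we use the spin-averaged excitation energy of the doublet. For $\Lambda_Q$, the symmetry $\tau_1=\tau_2$ allows us to set $e_1=e_2=1/6$.

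Table I shows the results. For the neutral baryons, $t^2_{\max}$ lies 9–16% below the dipole value $\mathcal S$. It is within 3% of the oscillator limit $t_{\rm ho}^2$, so little room remains for improving this bound.

**Table I.** Upper bounds for decays to the anti-triplet ground state. Neutral baryons use Eq. (22). The $\Lambda_c^+$ states use Eq. (29) with $\omega_1=\omega$.

| State | $\omega$ (MeV) | $k$ (MeV) | $t_{\rm ho}^2$ (GeV$^{-1}$) | Bound on $t^2$ (GeV$^{-1}$) | $\Gamma_{\max}$ (keV) |
|---|---|---|---|---|---|
| $\Xi_c(2790)^0$ | 340.7 | 305.0 | 0.803 | 0.818 | 390 |
| $\Xi_c(2815)^0$ | 340.7 | 327.5 | 0.790 | 0.809 | 401 |
| $\Lambda_b(5912)^0$ | 297.9 | 285.4 | 0.1767 | 0.1812 | 72 |
| $\Lambda_b(5920)^0$ | 297.9 | 292.9 | 0.1750 | 0.1799 | 73 |
| $\Lambda_c(2595)^+$ | 329.7 | 287.8 | – | 0.0306 | 16 |
| $\Lambda_c(2625)^+$ | 329.7 | 319.4 | – | 0.0390 | 21 |

Table II compares the bounds with model calculations, which use their own parameters. The oscillator result of Ref. [9] for $\Xi_c(2815)^0$ is already 95% of the bound, and the measured central value is 80% of it.

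The Belle central value for $\Xi_c(2790)^0$ is twice the bound, although the excess is only 1.3 standard deviations. Even the light quark masses 220, 419 and 1628 MeV of Ref. [18] raise the bound only to about 435 keV. If a width near 800 keV is confirmed, no change of the potential in Eq. (1) can account for it with such masses.

**Table II.** Radiative widths in keV for the decays of Table I.

| State | Bound | Ref. [2] | $\chi$QM [3] | Ref. [7] | Ref. [9] | Exp. [1] |
|---|---|---|---|---|---|---|
| $\Xi_c(2790)^0$ | 390 | 202.5 | 263 | 217.5 | 335 | $800\pm320$ |
| $\Xi_c(2815)^0$ | 401 | 292.6 | 292 | 243.1 | 380 | $320\pm45^{+45}_{-80}$ |
| $\Lambda_b(5912)^0$ | 72 | 40.7 | 50.2 | 47.0 | | |
| $\Lambda_b(5920)^0$ | 73 | 43.4 | 52.8 | 49.1 | | |
| $\Lambda_c(2595)^+$ | 16 | 0.1 | 0.26 | 0.1 | | |
| $\Lambda_c(2625)^+$ | 21 | 0.7 | 0.30 | 0.8 | | |

Lower bounds follow from Eqs. (26) and (28) once $f$ is bounded, for instance by Eq. (9). For the $\Lambda_b$ doublet, symmetry fixes $v_j=\sqrt f\,e_j/(m_j\sqrt{\mathcal S})$ up to an overall sign. Any potential with $f\ge0.9$ and $\omega_1=\omega$ then gives widths between 36 and 73 keV for both states.

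We turn to the $S$-wave transitions from the sextet to the anti-triplet. For either initial spin,

$$\Gamma=\tfrac43k^3\eta\,(\mu_1U_{0,1}-\mu_2U_{0,2})^2 .\tag{32}$$

Here we use the empirical moments of Ref. [2]: $\mu_u=1.852$, $\mu_d=-0.972$ and $\mu_s=-0.613$ nuclear magnetons. In line with the observed $P$-wave splittings, we take $\omega_1\ge300$ MeV for charm and $\omega_1\ge270$ MeV for bottom.

Equation (26) then gives the ranges in Table III. Each width is fixed to within 3–13% of the midpoint of its range. Five of the $\chi$QM values lie well above the upper limit, so with these moments they cannot be explained by a different orbital wave function.

**Table III.** Radiative widths of $S$-wave baryons in keV. The values of Ref. [2] were computed with fitted baryon masses. The $\chi$QM values are as quoted in Ref. [2].

| Decay | Allowed range | Ref. [2] | $\chi$QM [3] |
|---|---|---|---|
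| $\Sigma_c(2455)^+\to\Lambda_c^+\gamma$ | 76.0–86.4 | 87.2 | 80.6 |
| $\Sigma_c(2520)^+\to\Lambda_c^+\gamma$ | 170–217 | 199.4 | 373 |
| $\Xi_c'^+\to\Xi_c^+\gamma$ | 18.8–19.8 | 20.6 | 42.3 |
| $\Xi_c(2645)^+\to\Xi_c^+\gamma$ | 68.5–78.0 | 74.2 | 139 |
| $\Sigma_b^0\to\Lambda_b^0\gamma$ | 118–147 | 128.1 | 130 |
| $\Sigma_b^{*0}\to\Lambda_b^0\gamma$ | 149–194 | 168.8 | 335 |
| $\Xi_b'^0\to\Xi_b^0\gamma$ | 39.5–43.9 | 28.4 | 84.6 |

### B. Doubly- and triply-heavy baryons

With the operator of Eq. (10), the $\rho$-mode states of $QQq$ baryons and the $P$-wave states of $QQQ$ baryons decay only by heavy-quark spin flip. Each width depends on a single radial integral.

For the $\rho$-mode, this integral is $U_1=-U_2$, and $w_1=w_2\le1/2$. For $QQQ$ it is $U_3$ of the $\lambda$ component, and $w_3\le2/3$. In both cases the $\nu=-1/2$ term for a spin-$3/2$ final state is three times the $\nu=1/2$ term tabulated in Ref. [2]. Equations (12), (21) and (30) give, for either initial spin,

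$$\Gamma\le c\,k^3\eta\,\mu_Q^2\,\frac{\zeta}{1+\zeta},\tag{33}$$

with $c$ and $\zeta$ listed in Table IV.

**Table IV.** Coefficients in Eq. (33).

| Decay | $c$ | $\zeta$ |
|---|---|---|
| $^2\rho(QQq)\to{}^2(QQq)\,\gamma$ | $16/9$ | $k^2/4m_Q\omega$ |
| $^2\rho(QQq)\to{}^4(QQq)\,\gamma$ | $32/9$ | $k^2/4m_Q\omega$ |
| $^2E(QQQ)\to{}^4(QQQ)\,\gamma$ | $16/3$ | $k^2/3m_Q\omega$ |

For $QQQ$, the oscillator gives Eq. (33) with $\zeta e^{-\zeta}$ in place of $\zeta/(1+\zeta)$. For $QQq$ it does so in the limit $\omega'\to\infty$. When $k\le\omega\le0.4$ GeV, the two expressions differ by less than 0.4%.

## VI. Summary and conclusions

We have bounded the radial integrals for the radiative decays of $S$- and $P$-wave heavy baryons for all local three-quark potentials. The main inequality, Eq. (14), holds for arbitrary quark masses and to all orders in the photon momentum.

The harmonic oscillator turns out to be nearly extremal. At fixed excitation energy, a suitable oscillator maximizes the orbit-flip strength of a neutral baryon up to a relative $O(k^4)$. At fixed lowest excitation energy, an oscillator minimizes the $S$-wave form factors up to $O(k^6)$. Oscillator formulas of the type derived in Ref. [2] thereby become limits for the whole class of potential models.

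The results assume nonrelativistic kinematics and the one-body current of Eq. (10). They do not cover exchange currents, configuration mixing by spin-dependent forces or meson-baryon components, and we have not refitted the mass spectrum. The lower bounds for $P$-wave states are weaker than the upper bounds. Equation (8) alone does not give a useful lower bound on a width at the physical photon momentum, for which additional input such as Eq. (9) is needed.

A more precise measurement of $\Gamma(\Xi_c(2790)^0\to\Xi_c^0\gamma)$ would test the whole class of models at once. A value well above 400 keV would require physics outside these assumptions.
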